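\documentclass[10pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[2]{\left\|#1\right\|_{#2}}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\tI}{\widetilde I}
\newcommand{\hI}{\widehat I}

\title{Weighted moduli of smoothness of $k$-monotone functions:\\
a short proof of the exact estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $w$ be a Jacobi weight and $1\le q<p\le\infty$. Kopotun found the order of
the supremum of the weighted Ditzian--Totik modulus
$\omega_\varphi^k(f,\delta)_{w,q}$ over $k$-monotone functions $f$ with
$\norm{wf}{p}=1$, up to an iterated logarithm when $k=1$ and $p=2q$.
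We give a short, elementary proof of this theorem that treats all $k$, $p$ and
$q$ together. It also removes the iterated logarithm, so that the order is exact
in every case. In addition, we show that for $k\ge3$ the originally stated range
of $\delta$ is too wide for some weights, and we find all such weights.
\end{abstract}

\section{Introduction and main results}

Let $w(x):=(1+x)^\alpha(1-x)^\beta$, $\varphi(x):=\sqrt{1-x^2}$ and
$\norm{\cdot}{p}:=\norm{\cdot}{\LL_p[-1,1]}$. The exponents $\alpha,\beta$ are
taken from the set $J_p$, which is $(-1/p,\infty)$ for $p<\infty$ and
$[0,\infty)$ for $p=\infty$. Put
\[
\Delta_h^k(f,x):=\sum_{i=0}^k(-1)^{k-i}\binom ki f(x-kh/2+ih)
\]
if $x\pm kh/2\in[-1,1]$, and $\Delta_h^k(f,x):=0$ otherwise. Its one-sided
versions are $\overrightarrow\Delta_h^k(f,x):=\Delta_h^k(f,x+kh/2)$ and
$\overleftarrow\Delta_h^k(f,x):=\Delta_h^k(f,x-kh/2)$. The weighted
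Ditzian--Totik modulus $\omega_\varphi^k(f,\delta)_{w,q}$ (see \cite{dt}) is the
sum of the main part
\[
\Omega_\varphi^k(f,\delta)_{w,q}:=\sup_{0<h\le\delta}
\|w\Delta_{h\varphi}^k(f)\|_{\LL_q[-1+2k^2h^2,\,1-2k^2h^2]}
\]
and the two endpoint terms
\begin{align*}
\overrightarrow\Omega_\varphi^k(f,\delta)_{w,q}&:=\sup_{0<h\le2k^2\delta^2}
\|w\overrightarrow\Delta_h^k(f)\|_{\LL_q[-1,\,-1+2k^2\delta^2]},\\
\overleftarrow\Omega_\varphi^k(f,\delta)_{w,q}&:=\sup_{0<h\le2k^2\delta^2}
\|w\overleftarrow\Delta_h^k(f)\|_{\LL_q[1-2k^2\delta^2,\,1]}.
\end{align*}

A function $f:(-1,1)\to\R$ is $k$-monotone, written $f\in\M^k$, if all its
divided differences of order $k$ are nonnegative. We are interested in
\[
S(\delta):=\sup\left\{\omega_\varphi^k(f,\delta)_{w,q}\;\big|\;
f\in\M^k,\ \norm{wf}{p}=1\right\}.
\]
Positive constants $c$ depend only on $k,p,q,\alpha,\beta$ and may change at each
occurrence. The notation $F\sim G$ means that $F\le cG$ and $G\le cF$.

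\begin{theorem}\label{main}
Let $k\in\N$, $1\le q<p\le\infty$, $\alpha,\beta\in J_p$ and $0<\delta<1/4$.
Suppose that
\begin{equation}\label{range}
k^2(k+1)\delta^2\le 3/4,
\end{equation}
which is automatic for $k\le2$. Then
\begin{equation}\label{order}
S(\delta)\sim
\begin{cases}
\delta^{2/q-2/p}, & \text{if $k\ge2$ and $(k,q,p)\ne(2,1,\infty)$,}\\
\delta^2|\ln\delta|, & \text{if $(k,q,p)=(2,1,\infty)$ and $(\alpha,\beta)\ne(0,0)$,}\\
\delta^2, & \text{if $(k,q,p)=(2,1,\infty)$ and $(\alpha,\beta)=(0,0)$,}\\
\delta^{2/q-2/p}, & \text{if $k=1$ and $p<2q$,}\\
\delta^{1/q}|\ln\delta|^{1/(2q)}, & \text{if $k=1$ and $p=2q$,}\\
\delta^{1/q}, & \text{if $k=1$ and $p>2q$.}
\end{cases}
\end{equation}
\end{theorem}

This is Kopotun's theorem \cite[Theorem 1.1]{k15}, sharpened in the case $k=1$,
$p=2q$, where the lower estimate in \cite{k15} has the extra factor
$|\ln|\ln\delta||^{-\lambda/(2q)}$, $\lambda>1$.

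\begin{remark}\rm
Condition \eqref{range} is absent from \cite{k15}, but it cannot simply be
dropped. Take $k=3$, $\alpha=1$, $\beta=0$, $\delta=1/5$ and $f(x)=-1/(1+x)$. Then
$f\in\M^3$ and $wf\equiv-1$, while
$\overleftarrow\Delta_{1/2}^3(f,x)=(x-1/2)^{-1}+O(1)$ on $(1/2,1)$. Hence
$S(1/5)=\infty$. The role of \eqref{range} is to keep the one-sided differences
away from the opposite endpoint.
\end{remark}

The next theorem, which is not used in the proof of Theorem~\ref{main}, deals with
the remaining values of $\delta$. Together, the two theorems give the statement in
\cite{k15} for all parameters for which it is true.

\begin{theorem}\label{large}
Let $k\ge3$, $1\le q<p\le\infty$ and $\alpha,\beta\in J_p$. If
\begin{equation}\label{cond}
\max\{\alpha,\beta\}<1/q-1/p\quad\text{and}\quad|\alpha-\beta|\le1/q-1/p,
\end{equation}
then \eqref{order} holds for all $0<\delta<1/4$. Otherwise, $S(1/5)=\infty$.
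\end{theorem}

For $\alpha=\beta=0$, the upper estimates in \eqref{order} go back to \cite{k09},
and the related rates of polynomial approximation were studied by Konovalov,
Leviatan and Maiorov \cite{klm}. The only earlier proof of the weighted theorem
that we know is the one in \cite{k15}. It first reduces the problem to functions
vanishing on $(-1,0]$. It then treats $q=1$ by inverting the maps
$x\mapsto x+\lambda\varphi(x)$ and expanding the resulting kernel in a series.
For $q>1$, it passes to $f^q$ if $k\le2$, and compares moduli of different orders
if $k\ge3$. This loses a logarithm when $p=\infty$, which is recovered by
Whitney-type estimates on the Chebyshev partition. The upper estimate in the third
line of \eqref{order} is quoted from \cite{k09}.

None of these steps is needed here. We compare $\Delta_h^k(f,x)$ with the mass that
the nonnegative measure $f^{(k)}$ places near $x$, bound this mass on dyadic
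intervals, and apply H\"older's inequality. To describe the outcome, set
\[
\frac1r:=\frac1q-\frac1p,\qquad \nu:=k-1+\frac1q,\qquad
\sigma:=\nu-\frac2r=k-1-\frac1q+\frac2p,
\]
and
\[
\Phi(\delta):=
\begin{cases}
\delta^{2/r}, & \text{if $\sigma>0$,}\\
\delta^{2/r}|\ln\delta|^{1/r}, & \text{if $\sigma=0$,}\\
\delta^{\nu}, & \text{if $\sigma<0$.}
\end{cases}
\]
We have $\sigma<0$ exactly when $k=1$ and $p>2q$. We have $\sigma=0$ exactly when
$k=1$ and $p=2q$, or $(k,q,p)=(2,1,\infty)$. Thus \eqref{order} says that
$S(\delta)\sim\Phi(\delta)$, apart from its third line, which we call the
\emph{exceptional case}. The three forms of $\Phi$ will come from a single
geometric sum.

The tools in Section~\ref{aux} are classical: the integral formula for finite
differences, and testing a nonnegative measure against a cutoff function. Interior
bounds for $k$-monotone functions are not new either (compare
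\cite[Lemma 2.1]{k15}), but we prove those that we use. The test functions in
Section~\ref{low} are adapted from \cite[Section 6]{k15}, where single truncated
powers and a step function with geometrically spaced jumps appear. The iterated
logarithm disappears because we give all scales the same weight.

From now on, $k\in\N$, $1\le q<p\le\infty$, $\alpha,\beta\in J_p$, and
\[
a:=\alpha+1/p\ge0,\qquad b:=\beta+1/p\ge0 .
\]
The words ``by symmetry'' refer to the map $f(x)\mapsto(-1)^kf(-x)$. It preserves
$\M^k$, and it interchanges $\alpha$ and $\beta$, the two halves of $[-1,1]$, and
the two endpoint terms.

\section{Auxiliary results}\label{aux}

We quote one standard fact (see \cite{bullen,rv}): for $k\ge2$, $f\in\M^k$ if and
only if $f^{(k-2)}$ exists and is convex on $(-1,1)$. Given $f\in\M^k$, let $g$ be
the right derivative of $f^{(k-2)}$ if $k\ge2$, and let $g:=f$ if $k=1$. Then $g$
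is nondecreasing. Its Lebesgue--Stieltjes measure $\mu\ge0$ is the $k$th
distributional derivative of $f$, and
\begin{equation}\label{stieltjes}
\mu((s,t))\le g(t)-g(s)\le\mu([s,t]),\qquad -1<s<t<1 .
\end{equation}

\begin{lemma}\label{diff}
If $f\in\M^k$, $u>0$ and $x\pm ku/2\in(-1,1)$, then
\[
cu^{k-1}\mu([x-u/4,x+u/4])\le\Delta_u^k(f,x)\le u^{k-1}\mu([x-ku/2,x+ku/2]).
\]
\end{lemma}

\begin{proof}
For $k=1$, this follows from \eqref{stieltjes}. For $k\ge2$, applying the
fundamental theorem of calculus $k-1$ times gives
\[
\Delta_u^k(f,x)=\int_{[-u/2,u/2]^{k-1}}
\bigl(g(x+s+u/2)-g(x+s-u/2)\bigr)\,ds_1\cdots ds_{k-1},
\]
where $s:=s_1+\dots+s_{k-1}$. By \eqref{stieltjes}, the integrand lies between $0$
and $\mu([x-ku/2,x+ku/2])$. If all $|s_i|\le u/(4k)$, then $|s|<u/4$, and the
integrand is at least $\mu([x-u/4,x+u/4])$.
\end{proof}

Let $\D:=\{1,1/2,1/4,\dots\}$. For $\rho\in\D$, consider the nested intervals
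\[
I_\rho:=[1-\rho,1-\tfrac12\rho],\qquad
\tI_\rho:=[1-\tfrac32\rho,1-\tfrac14\rho],\qquad
\hI_\rho:=[1-\tfrac74\rho,1-\tfrac18\rho].
\]
The intervals $I_\rho$ cover $[0,1)$, and no point lies in more than four of the
$\hI_\rho$. Since $\hI_\rho\subset[-3/4,1)$, we have $w\sim\rho^\beta$ on
$\hI_\rho$.

\begin{lemma}\label{mass}
If $f\in\M^k$ and $\rho\in\D$, then
$\rho^\beta\mu(\tI_\rho)\le c\rho^{1-k-1/p}\norm{wf}{\LL_p(\hI_\rho)}$.
\end{lemma}

\begin{proof}
Fix a smooth $\psi\ge0$ that is supported in $[1/8,7/4]$ and equals $1$ on
$[1/4,3/2]$. Since $\mu=f^{(k)}\ge0$, H\"older's inequality gives
\[
\mu(\tI_\rho)\le\int\psi\Bigl(\frac{1-t}\rho\Bigr)d\mu(t)
=\rho^{-k}\int\psi^{(k)}\Bigl(\frac{1-t}\rho\Bigr)f(t)\,dt
\le c\rho^{1-k-1/p}\norm{f}{\LL_p(\hI_\rho)}.
\]
Now multiply by $\rho^\beta$.
\end{proof}

\begin{lemma}\label{point}
If $f\in\M^k$ and $\norm{wf}{p}=1$, then
\[
|f(y)|\le c\bigl((1+y)^{-a}+(1-y)^{-b}\bigr),\qquad -1<y<1 .
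\]
\end{lemma}

\begin{proof}
Let $\eta:=(1-|y|)/2$ and $0<u<\eta/k$. Consider the two $k$th differences with
step $u$ that have $y$ as their last and their next to last node. Both are
nonnegative, and $f(y)$ enters them with the coefficients $1$ and $-k$. So the
first bounds $f(y)$ from below, the second bounds it from above, and
\[
|f(y)|\le2^k\sum_{1\le|j|\le k}|f(y+ju)| .
\]
Averaging over $u$, and using that $w\sim w(y)$ on $[y-\eta,y+\eta]$, we get
\[
|f(y)|\le\frac c\eta\int_{y-\eta}^{y+\eta}|f(t)|\,dt\le\frac{c\,\eta^{-1/p}}{w(y)},
\]
which implies the claim.
\end{proof}

\section{Upper estimates}

Since $\delta^{2/r}\le\Phi(\delta)$ for $\delta<1/4$, and $r=1$ in the exceptional
case, the two lemmas of this section give all upper estimates in
Theorem~\ref{main}.

\begin{lemma}\label{mainpart}
If $f\in\M^k$, $\norm{wf}{p}=1$ and $0<\delta<1/4$, then
$\Omega_\varphi^k(f,\delta)_{w,q}\le c\Phi(\delta)$. In the exceptional case,
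$\Phi(\delta)$ can be replaced by $\delta^2$.
\end{lemma}

\begin{proof}
Let $0<h\le\delta$. By symmetry, it suffices to estimate the norm of
$w\Delta_{h\varphi}^k(f)$ over $G:=\{x\mid 0\le x\le1-2k^2h^2\}$. For $x\in G$, we
have $kh\le\sqrt{(1-x)/2}$ and $\varphi(x)\le\sqrt{2(1-x)}$, so that
$kh\varphi(x)\le1-x$. Therefore,
\begin{equation}\label{nodes}
K_x:=[x-kh\varphi(x)/2,\,x+kh\varphi(x)/2]\subset\tI_\rho,
\qquad x\in G\cap I_\rho .
\end{equation}
For these $x$, we have $\varphi(x)\le\sqrt{2\rho}$, and Lemma~\ref{diff} gives
\[
0\le\Delta_{h\varphi(x)}^k(f,x)\le
c(h\sqrt\rho)^{k-1}\int_{\tI_\rho}\chi_{K_x}(t)\,d\mu(t).
\]
For fixed $t$, the integrand vanishes unless $|x-t|\le kh\sqrt\rho$. Hence its
$\LL_q$ norm in $x$ is at most $c(h\sqrt\rho)^{1/q}$, and Minkowski's integral
inequality yields
\begin{equation}\label{block}
\|w\Delta_{h\varphi}^k(f)\|_{\LL_q(G\cap I_\rho)}
\le c(h\sqrt\rho)^{\nu}\rho^\beta\mu(\tI_\rho).
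\end{equation}
By Lemma~\ref{mass} and the identity
\begin{equation}\label{scale}
(h\sqrt\rho)^\nu\rho^{1-k-1/p}=h^\nu\rho^{-\sigma/2},
\end{equation}
the right-hand side of \eqref{block} is at most
$ch^\nu\rho^{-\sigma/2}\norm{wf}{\LL_p(\hI_\rho)}$.

The set $G\cap I_\rho$ is empty if $\rho<h^2$. Also, the sequence
$\bigl(\norm{wf}{\LL_p(\hI_\rho)}\bigr)_{\rho\in\D}$ has $\ell_p$ norm at most $4$.
Since $1/q=1/r+1/p$, H\"older's inequality for sums shows that
\[
\|w\Delta_{h\varphi}^k(f)\|_{\LL_q(G)}
\le ch^\nu\Bigl(\sum_{\rho\in\D,\ \rho\ge h^2}\rho^{-\sigma r/2}\Bigr)^{1/r}.
\]
The geometric sum is at most $ch^{-\sigma r}$ if $\sigma>0$, at most $c|\ln h|$ if
$\sigma=0$, and at most $c$ if $\sigma<0$. So the right-hand side is at most
$c\Phi(h)\le c\Phi(\delta)$.

In the exceptional case, $q=1$, $\nu=2$, $w\equiv1$, and $f$ is convex with
$|f|\le1$. Here we sum \eqref{block} directly, using $\rho\le4(1-t)$ for
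$t\in\tI_\rho$. With $y:=-3/4$, Fubini's theorem and \eqref{stieltjes} give
\begin{align*}
\|\Delta_{h\varphi}^2(f)\|_{\LL_1(G)}
&\le ch^2\int_{(y,1)}(1-t)\,d\mu(t)\le ch^2\int_y^1\bigl(g(s)-g(y)\bigr)\,ds\\
&=ch^2\bigl(f(1-)-f(y)-(1-y)g(y)\bigr)\le c\delta^2,
\end{align*}
because $g(y)\ge8\bigl(f(y)-f(y-1/8)\bigr)\ge-16$ by convexity.
\end{proof}

\begin{lemma}\label{ends}
If $f\in\M^k$, $\norm{wf}{p}=1$ and \eqref{range} holds, then both endpoint terms
of $\omega_\varphi^k(f,\delta)_{w,q}$ are at most $c\delta^{2/r}$.
\end{lemma}

\begin{proof}
By symmetry, we only consider backward differences. Their nodes lie in $[x-kh,x]$.
Since $a,b\ge0$, Lemma~\ref{point} gives, for any $h>0$,
\begin{equation}\label{back}
|\overleftarrow\Delta_h^k(f,x)|\le c\bigl((1+x-kh)^{-a}+(1-x)^{-b}\bigr),
\qquad -1+kh<x<1 .
\end{equation}
If $h\le2k^2\delta^2$ and $1-2k^2\delta^2\le x<1$, then $1+x>1+x-kh\ge1/2$ by
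\eqref{range}. Hence
\[
w(x)|\overleftarrow\Delta_h^k(f,x)|\le c(1-x)^{\beta-b}=c(1-x)^{-1/p}.
\]
As $q<p$, the norm of this function in $\LL_q[1-2k^2\delta^2,1]$ is
$c\delta^{2/r}$.
\end{proof}

\section{Lower estimates of moduli}\label{low}

For a set $A$ of $N\ge1$ consecutive elements of $\D\setminus\{1\}$, define
\[
f_A(x):=\sum_{\rho\in A}\rho^{1-k-b}(x-1+\rho)_+^{k-1},
\]
where $t_+^0:=\chi_{(0,\infty)}(t)$. Then $f_A\in\M^k$, and its measure $\mu$ has
mass $(k-1)!\,\rho^{1-k-b}$ at each point $1-\rho$, $\rho\in A$.

\begin{lemma}\label{test}
{\rm(a)} If $b>0$ or $N=1$, then $\norm{wf_A}{p}\le cN^{1/p}$.

{\rm(b)} If $\min A\ge2k^2\delta^2$, then
$\Omega_\varphi^k(f_A,\delta)_{w,q}\ge
c\delta^\nu\bigl(\sum_{\rho\in A}\rho^{-\sigma q/2}\bigr)^{1/q}$.
\end{lemma}

\begin{proof}
(a) Let $m:=\min A$ and $M:=\max A=2^{N-1}m$. The function $f_A$ vanishes for
$x\le1-M$, and
\[
0\le f_A(x)\le\sum_{\rho\in A,\ \rho>1-x}\rho^{-b}\le c\max\{1-x,m\}^{-b}.
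\]
Since $\beta\in J_p$, it follows that
\[
\norm{wf_A}{p}\le cm^{-b}\|t^\beta\|_{\LL_p[0,m]}+c\|t^{-1/p}\|_{\LL_p[m,M]}
\le cN^{1/p}.
\]

(b) For $\rho\in A$, let $E_\rho:=[1-\rho-\delta\sqrt\rho/4,\,1-\rho]$. Since
$\delta\le\sqrt\rho$, we have $E_\rho\subset[1-5\rho/4,1-\rho]$, so these intervals
are disjoint and lie in $[0,1-2k^2\delta^2]$. If $x\in E_\rho$, then
$u:=\delta\varphi(x)\ge\delta\sqrt\rho$, and so $1-\rho\in[x-u/4,x+u/4]$.
Lemma~\ref{diff}, which applies by \eqref{nodes}, and \eqref{scale} now give
\[
\|w\Delta_{\delta\varphi}^k(f_A)\|_{\LL_q(E_\rho)}
\ge c\rho^\beta(\delta\sqrt\rho)^{k-1}\rho^{1-k-b}(\delta\sqrt\rho)^{1/q}
=c\delta^\nu\rho^{-\sigma/2}.
\]
It remains to add the $q$th powers.
\end{proof}

\begin{proof}[Proof of the lower estimates in Theorem~\ref{main}]
The assumptions on $\delta$ imply that $\delta\le1/(2k)$. Hence the set
$A_\delta:=\D\cap[2k^2\delta^2,1/2]$ is nonempty, its least element is
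$\sim\delta^2$, and its cardinality is $\sim|\ln\delta|$. We use Lemma~\ref{test}
and the inequality
$S(\delta)\ge\Omega_\varphi^k(f_A,\delta)_{w,q}/\norm{wf_A}{p}$ with three choices
of $A$.

If $\sigma>0$, or in the exceptional case, take $A=\{\min A_\delta\}$. This gives
$S(\delta)\ge c\delta^{\nu-\sigma}=c\delta^{2/r}$.

If $\sigma<0$, take $A=\{1/2\}$. This gives $S(\delta)\ge c\delta^\nu$.

If $\sigma=0$ and the case is not exceptional, then $a>0$ or $b>0$, and by symmetry
we may assume that $b>0$. Taking $A=A_\delta$, we get
$S(\delta)\ge c\delta^\nu N^{1/q-1/p}\ge c\delta^{2/r}|\ln\delta|^{1/r}$.

The proof of Theorem~\ref{main} is complete.
\end{proof}

\section{Proof of Theorem~\ref{large}}

Suppose that \eqref{cond} holds. The function $S$ is nondecreasing, and
$\Phi(\delta)\sim1$ for those $\delta<1/4$ that violate \eqref{range}. So we only
have to show that $S$ is bounded on $(0,1/4)$. By Lemma~\ref{mainpart} and symmetry,
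it suffices to bound the weighted $\LL_q$ norms of the two terms in \eqref{back},
uniformly in $0<h<2/k$.

The second term contributes $(1+x)^\alpha(1-x)^{-1/p}$, which is in $\LL_q[-1,1]$.
For the first, put $\ell:=2-kh$ and $x=-1+kh+\ell\tau$, $0<\tau<1$. Then
$1-x=\ell(1-\tau)$ and $2\tau\le1+x\le2$, so the norm in question is at most
\[
c\,\ell^{1/r+\beta-\alpha}
\bigl\|\tau^{-\max\{\alpha,0\}-1/p}(1-\tau)^\beta\bigr\|_{\LL_q[0,1]} .
\]
This is bounded by \eqref{cond}.

Suppose now that \eqref{cond} fails, and let $\delta=1/5$. By symmetry, we may
assume that $\beta\ge1/r$ or $\beta-\alpha>1/r$. Let $\max A\le1/k$ and
$3/2\le kh<2$. Then both $h$ and $2-kh$ are less than $2k^2\delta^2$. For
$-1<x<1-kh$, the function $f_A$ vanishes at all nodes of
$\overrightarrow\Delta_h^k(f_A,x)$ except possibly the last one. Therefore,
\[
\overrightarrow\Omega_\varphi^k(f_A,\delta)_{w,q}
\ge\norm{w\,f_A(\cdot+kh)}{\LL_q[-1,\,1-kh]} .
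\]
Note also that $f_A\ge c\rho^{-b}$ on $[1-\rho/2,1)$ for each $\rho\in A$.

If $\beta\ge1/r$, that is, $bq\ge1$, take $kh=3/2$. Integrating over the $x$ with
$x+3/2\in I_{\rho/2}$, $\rho\in A$, where $w(x)\sim1$, we see that the last norm is
at least $c\bigl(\sum_{\rho\in A}\rho^{1-bq}\bigr)^{1/q}\ge cN^{1/q}$. By
Lemma~\ref{test}(a), $S(1/5)\ge cN^{1/r}$ for every $N$.

If $\beta-\alpha>1/r$, take $A=\{\rho\}$ and $kh=2-\rho/2$. Then
$S(1/5)\ge c\rho^{\alpha+1/q-b}=c\rho^{1/r+\alpha-\beta}$ for arbitrarily small
$\rho$.

In both cases, $S(1/5)=\infty$. \qed

\end{document}
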